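\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Ler}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Uniform bounds for the 2D singular stochastic\\
Navier--Stokes equations by Calder\'on splitting}
\author{Claude}
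\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hairer and Zhao proved uniform in time moment bounds, and the existence of an
invariant measure, for the 2D Navier--Stokes equations forced by a noise that
is as rough as space-time white noise but has small intensity at high
frequencies. We give a short pathwise proof of their theorem. It rests on one
energy estimate, obtained by cutting the Littlewood--Paley blocks of the
singular terms at a deterministic height. The proof also gives a decay rate
that does not depend on the noise, and it improves the exponent in the tail
bound from $1/2$ to $2/3$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the long time behaviour of the equation
\begin{equation}\label{e:SNS}
 \partial_t u=\Delta u-\Ler\dv(u\otimes u)+\xi
\end{equation}
on $\T^2=\mathbf R^2/\mathbf Z^2$. Here $\Ler$ is the Leray projection onto
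divergence free fields of mean zero, and the noise is of the following form.

\begin{assumption}\label{as:noise}
For $k\in\mathbf Z^2\setminus\{0\}$ let $e_k(z)=i e^{2\pi i k\cdot z}k^\perp/|k|$.
Let $B_k$ be complex Brownian motions with $\EE|B_k(t)|^2=t$, independent
except for the relation $B_{-k}=\bar B_k$. Then
\[
 \xi=\sum_{k\ne0}\phi_k\,\dot B_k\,e_k\;,
\]
where $(\phi_k)$ is a bounded complex sequence with $\phi_{-k}=\bar\phi_k$.
(The factor $i$ in $e_k$ makes $\xi$ real.)
\end{assumption}

If $\phi_k$ does not decay, solutions have infinite energy at positive times,
so the usual energy inequality is not available. Da Prato and Debussche
\cite{DPD02} constructed local solutions. For $\phi_k\equiv1$ they also obtained
global ones, by means of an explicit Gaussian invariant measure. Hairer and
Rosati \cite{HR24} proved global existence for perturbations of white noise
without using an invariant measure, with a bound that grows at least doubly
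exponentially in time.

Bounds that are uniform in time are due to Hairer and Zhao \cite{HZ25}, under
the condition that $\limsup|\phi_k|$ is small. Their proof uses a
paracontrolled ansatz with two frequency scales, one of which moves with the
solution. It\^o's formula then gives an estimate up to a stopping time. This
time is bounded from below, and an iteration transfers the estimate to
deterministic times. Higher moments need a second energy estimate and a
different Lyapunov function for each moment.

We replace these steps by one pathwise statement, Proposition~\ref{pr:main}.
Outside an event of probability at most $C\exp(-\lambda^{2/3}/C)$, the flow
maps the set where the Lyapunov function is less than $\lambda$ into the set
where it is at most $\lambda/2$. All moment bounds follow by integrating over
$\lambda$. Neither It\^o's formula nor stopping times are used for this.

Several ingredients come from earlier work. From \cite{HZ25} we take the
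Lyapunov function, the idea of subtracting the linear solution only above a
frequency comparable to the size of the data, and the observation that $L^p$
norms of high frequency Gaussian blocks concentrate. Splitting a function by
height into a finite energy part and a small part is Calder\'on's method
\cite{Cal90}. Gallagher and Planchon \cite{GP02} used such a decomposition for
2D flows of infinite energy, and its kinship with the present problem is
already pointed out in \cite{HR24}. For Littlewood--Paley blocks and for
forcing terms, see \cite{Alb18,AB19}. Adding a large damping to the linear
equation is a device used by Crauel and Flandoli \cite{CF94}. Our contribution
is to apply Calder\'on's splitting to the solution-dependent singular product
itself, and to observe that the resulting superlinear bound closes.

\subsection{Main results}

Fix $0<\kappa\le\frac18$ and write $\|\cdot\|$ for the norm of $L^2(\T^2)$.
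Initial conditions are always divergence free and of mean zero. Following
\cite{HZ25}, set
\[
 V_\alpha(x)=\inf\bigl\{\|a\|+\|b\|_{\cC^{-\kappa}}:\;x=a+b,\;
 \|b\|_{\cC^{-\kappa}}\le\alpha\bigr\}\in[0,\infty]\;.
\]
We denote by $P_t$ the Markov semigroup of \eqref{e:SNS}.

\begin{thm}\label{thm:main}
There is $\alpha_*\in(0,1]$, depending only on $\kappa$, with the following
property. Let $0<\alpha_0\le\alpha_*$ and $V=V_{2\alpha_0}$, and let $\xi$
satisfy Assumption~\ref{as:noise} with
$\limsup_{k\to\infty}|\phi_k|\le\frac12\alpha_0$. Then the solution started
from any $x\in\cC^{-\kappa}$ is almost surely global, and there is $C\ge1$ such
that, for all integers $N\ge1$,
\begin{align}
 P_tV^N(x)&\le 2^{N(1-t)}V(x)^N+(CN)^{3N/2}\;,
 &&t\ge1,\quad x\in\cC^{-\kappa},\label{e:main1}\\
 P_tV^N(x)&\le 6^N2^{-Nt}\|x\|^N+(CN)^{3N/2}\;,
 &&t\ge0,\quad x\in L^2\cap\cC^{-\kappa}.\label{e:main2}
\end{align}
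There exists an invariant probability measure, and every such measure $\mu$
satisfies
\begin{equation}\label{e:tail}
 \mu(V\ge K)\le C\exp(-K^{2/3}/C)\;,\qquad K\ge0\;.
\end{equation}
\end{thm}

\begin{rmk}
This contains \cite[Theorem~1.2]{HZ25}. That theorem consists of the case $N=1$
of \eqref{e:main1}, the existence of an invariant measure, and \eqref{e:main2}
with $(CN)^{2N}$ as last term, with unspecified rates and prefactors. Like
\cite{HZ25}, we do not treat large values of $\limsup|\phi_k|$.
\end{rmk}

\begin{rmk}
The additive constant has to depend on the noise, here as well as in
\cite{HZ25}. Indeed, if only one pair of modes $\pm k$ is forced, then the
solution started from $0$ is a Gaussian shear flow of size proportional to
$|\phi_k|$.
\end{rmk}

Our estimates also give a short proof of the mixing result
\cite[Theorem~1.5]{HZ25}, with no need for the strong Feller property or a
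support theorem.

\begin{thm}\label{thm:mixing}
In the setting of Theorem~\ref{thm:main}, suppose that $\inf_k|\phi_k|>0$. Then
the invariant measure $\mu_\star$ is unique, and there are $C,\gamma>0$ such
that
\[
 \|P_t(x,\cdot)-\mu_\star\|_{TV}\le C(1+V(x))e^{-\gamma t}\;,
 \qquad t\ge0,\quad x\in\cC^{-\kappa}.
\]
\end{thm}

\subsection{Notations}

Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks of \cite{BCD11}, with
symbols $\rho_j$. Put $S_n=\sum_{j\le n}\Delta_j$ and
$\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, so that
$\tilde\Delta_j\Delta_j=\Delta_j$. The norm of $\cB^s_{p,q}$ is the $\ell^q$
norm of $(2^{js}\|\Delta_jf\|_{L^p})_j$. We write $\cC^s=\cB^s_{\infty,\infty}$
and $H^s=\cB^s_{2,2}$. We abbreviate $L^p([0,T];E)$ to $L^p_TE$, and $\|f\|_p$
always denotes the \emph{space-time} norm of $L^p([0,T]\times\T^2)$.

We use $(\dv G)_l=\sum_i\partial_iG_{il}$, $(\nabla v)_{il}=\partial_iv_l$,
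$f\otimes_sg=\frac12(f\otimes g+g\otimes f)$, and
\[
 \cI G(t)=-\int_0^te^{(t-s)\Delta}\Ler\dv G(s)\,\md s\;.
\]
In Sections~\ref{sec:prelim} and~\ref{sec:bound}, the constants $c$, $C$ and
those hidden in $\lesssim$ depend at most on $\kappa$. A subscript $\phi$ allows
dependence on $(\phi_k)$ and $\alpha_0$ as well. No constant depends on
$\lambda$. Total variation is normalised by
$\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$.

\subsubsection*{Organisation of the article}

Section~\ref{sec:prelim} recalls the standard tools and the local theory, and
explains the ansatz. Section~\ref{sec:bound} contains the pathwise estimate.
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:moments}, and
Theorem~\ref{thm:mixing} in Section~\ref{sec:mixing}.

\section{Preliminaries and strategy}\label{sec:prelim}

\subsection{Preliminaries}

We use the periodic versions of the following facts from
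\cite[Chapter~2]{BCD11}. One has
$\cB^s_{p,q}\subset\cB^{s-2/p+2/p'}_{p',q}$ for $p\le p'$, and
$\cB^0_{4,2}\subset L^4\subset\cB^0_{4,\infty}$. In particular, the space
$\cZ=\cB^{1/6}_{3,2}$ satisfies
\begin{equation}\label{e:embed}
 H^{1/2}\subset\cZ\subset L^4\subset\cC^{-1/2}\;,\qquad
 H^1,\;\cC^{1/4},\;\cB^{1/2}_{4,1}\subset\cZ\cap\cC^0\;.
\end{equation}
The operator $\Ler$ is bounded on $\cC^s$. For $0<t\le2$, $\beta>0$ and $j\ge1$,
\begin{gather}
 \|e^{t\Delta}f\|_{\cC^{s+\beta}}\lesssim t^{-\beta/2}\|f\|_{\cC^s}\;,\qquad
 \|e^{t\Delta}f\|_{L^\infty}\lesssim t^{-\beta/2}\|f\|_{\cC^{-\beta}}\;,
 \label{e:heat}\\
 \|e^{t\Delta}\Ler\dv\tilde\Delta_jg\|_{L^4}\lesssim2^je^{-c4^jt}\|g\|_{L^4}\;.
 \label{e:heatblock}
\end{gather}
Finally, let $f\otimes g=f\prec g+f\succeq g$ be Bony's decomposition, with the
resonant term included in $f\succeq g$. If $1/p=1/p_1+1/p_2\le1$ and
$r<0<s+r$, then
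\begin{equation}\label{e:Bony}
 \|f\prec g\|_{\cB^r_{p,\infty}}\lesssim\|f\|_{L^{p_1}}\|g\|_{\cB^r_{p_2,\infty}}\;,
 \qquad
 \|f\succeq g\|_{\cB^{s+r}_{p,\infty}}\lesssim
 \|f\|_{\cB^s_{p_1,\infty}}\|g\|_{\cB^r_{p_2,\infty}}\;.
\end{equation}

\begin{lem}\label{le:product}
One has $\|f\otimes g\|_{\cB^{-1/12}_{3,\infty}}\lesssim
\|f\|_{\cZ}\|g\|_{\cB^{-1/12}_{12,\infty}}$.
\end{lem}

\begin{proof}
Use the first bound in \eqref{e:Bony} with $p_1=4$. The second, with $p_1=3$
and $s=\frac16$, puts $f\succeq g$ in
$\cB^{1/12}_{12/5,\infty}\subset\cB^{-1/12}_{3,\infty}$.
\end{proof}

We need two facts about Gaussian measures. Let $Y$ be a centred Gaussian vector
in a separable Banach space $E$, and let $\sigma$ be the supremum of
$\|\cdot\|_E$ over the unit ball of its Cameron--Martin space. Then
$\sigma\lesssim\EE\|Y\|_E$ and, by \cite[Theorem~7.1]{Led01},
\begin{equation}\label{e:Borell}
 \PP\bigl(\|Y\|_E\ge\EE\|Y\|_E+r\bigr)\le\exp(-r^2/2\sigma^2)\;,\qquad r>0\;.
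\end{equation}
Secondly, a real random variable $Y$ in the second Wiener chaos satisfies
Nelson's estimate $\|Y\|_{L^q(\PP)}\le q\|Y\|_{L^2(\PP)}$ for $q\ge2$; see
\cite[Theorem~5.10]{Jan97}.

\subsection{Local solutions}

For $\lambda\ge1$, define
\begin{equation}\label{e:X}
 X^\lambda=\sum_kX^\lambda_ke_k\;,\qquad
 X^\lambda_k(t)=\phi_k\int_0^te^{-\nu_k(t-s)}\,\md B_k(s)\;,\qquad
 \nu_k=4\pi^2|k|\,(|k|\vee\lambda)\;.
\end{equation}
Thus $X:=X^1$ solves the stochastic heat equation, and $X^\lambda$ differs from
it by an extra damping of the modes $|k|<\lambda$. Uniformly in $\lambda$,
\begin{equation}\label{e:modes}
 \EE|X^\lambda_k(t)|^2\le\frac{|\phi_k|^2}{2\nu_k}\;,\qquad
 \EE|X^\lambda_k(t)-X^\lambda_k(s)|^2\lesssim_\phi|t-s|\wedge|k|^{-2}\;.
\end{equation}
As in \cite{DPD02}, these bounds imply that $X^\lambda$ and its Wick square
\[
 \XX^\lambda=\lim_{n\to\infty}
 \bigl((S_nX^\lambda)^{\otimes2}-\EE(S_nX^\lambda)^{\otimes2}\bigr)
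\]
are continuous processes in $\cC^{-\beta}$ for every $\beta>0$. The limit is in
probability, and the subtracted expectation is constant in space. Put
$\XX=\XX^1$. The solution of \eqref{e:SNS} started from $x$ is by definition
$u=X+U$, where
\begin{equation}\label{e:DPD}
 U=e^{t\Delta}x+\cI\bigl(U\otimes U+2U\otimes_sX+\XX\bigr)\;.
\end{equation}
The local theory is classical. We include the proof because we need the
exponent in the existence time.

\begin{lem}\label{le:local}
Let $\eta\in\{\kappa,\frac12\}$ and $M\ge1$. Suppose that
$\|X\|_{\cC^{-1/8}}\le M$ and $\|\XX\|_{\cC^{-1/8}}\le M^2$ on $[0,1]$. If
$\tau\le c(M+\|x\|_{\cC^{-\eta}})^{-4}$, then \eqref{e:DPD} has a unique
solution on $[0,\tau]$ with
\[
 \tn U:=\sup_{0<t\le\tau}t^{\eta/2}
 \bigl(\|U(t)\|_{L^\infty}+t^{1/8}\|U(t)\|_{\cC^{1/4}}\bigr)<\infty\;.
\]
It satisfies $\tn U\lesssim M+\|x\|_{\cC^{-\eta}}$ and is locally Lipschitz in
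$x$.
\end{lem}

\begin{proof}
By \eqref{e:heat}, we have $\tn{e^{t\Delta}x}\lesssim\|x\|_{\cC^{-\eta}}$ and,
for $\beta\in\{0,\frac18\}$,
\[
 \|e^{r\Delta}\Ler\dv G\|_{L^\infty}+r^{1/8}\|e^{r\Delta}\Ler\dv G\|_{\cC^{1/4}}
 \lesssim r^{-(1+\beta)/2}\|G\|_{\cC^{-\beta}}\;.
\]
At time $s$ we have $\|U\otimes U'\|_{\cC^0}\lesssim s^{-\eta}\tn U\,\tn{U'}$
and, by \eqref{e:Bony},
$\|U\otimes_sX\|_{\cC^{-1/8}}\lesssim s^{-\eta/2-1/8}M\tn U$. Integration in $s$
gives
\begin{equation}\label{e:bilinear}
 \tn{\cI(U\otimes U')}\lesssim\tau^{1/4}\tn U\,\tn{U'}\;,\quad
 \tn{\cI(U\otimes_sX)}\lesssim\tau^{1/4}M\tn U\;,\quad
 \tn{\cI\XX}\lesssim\tau^{1/4}M^2\;.
\end{equation}
(The powers of $\tau$ that come out are $\frac{1-\eta}2$, $\frac5{16}$ and
$\frac7{16}+\frac\eta2$, all at least $\frac14$.) Hence \eqref{e:DPD} is a
contraction on a ball of radius $C(M+\|x\|_{\cC^{-\eta}})$. The same bounds on
short intervals give uniqueness.
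\end{proof}

For $x\in\cC^{-\kappa}$ we obtain a maximal solution on an interval $[0,T^*)$,
which is continuous in $x$. As usual (see \cite{DPD02,HM18}), $u$ killed at
$T^*$ is a time homogeneous Markov process. The case $\eta=\kappa$ shows that
$U\in L^4_T\cC^{1/4}$ for $T<T^*$, and that $u(t)\in\cC^{-\kappa/2}$ for
$0<t<T^*$.

The case $\eta=\frac12$ gives a continuation criterion, by Leray's argument
\cite{Ler34}. Suppose that $T^*<\infty$, and let $M$ bound the noise on
$[0,T^*+1]$ as in the lemma. Restarting at time $t$ shows that
$M+\|U(t)\|_{\cC^{-1/2}}\gtrsim(T^*-t)^{-1/4}$. Since $L^4\subset\cC^{-1/2}$,
\begin{equation}\label{e:blowup}
 T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|U(t)\|_{L^4}^4\,\md t=\infty\;.
\end{equation}

\subsection{Ansatz}

We estimate $U^\lambda=u-X^\lambda$, where $\lambda$ is a fixed number larger
than $V(x)$. The difference $X-X^\lambda$ has finitely many Fourier modes. It
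equals $\cI F^\lambda$, where
\[
 F^\lambda=\nabla(-\Delta)^{-1}\sum_{|k|<\lambda}
 4\pi^2|k|(\lambda-|k|)X^\lambda_ke_k\;.
\]
Expanding the squares in \eqref{e:DPD}, and using that $\dv$ annihilates
spatial constants, we find
\begin{equation}\label{e:ansatz}
 U^\lambda=e^{t\Delta}x+\cI\bigl(U^\lambda\otimes U^\lambda+F^\lambda+G^\lambda\bigr)\;,
 \qquad G^\lambda=2U^\lambda\otimes_sX^\lambda+\XX^\lambda\;.
\end{equation}
The same computation shows that $u$ is the solution considered in \cite{HZ25},
where the subtracted process also differs from $X$ in finitely many modes. By
Plancherel's identity,
\begin{equation}\label{e:F}
 \|F^\lambda(t)\|\lesssim\lambda\sum_{2^j\le2\lambda}\|\Delta_jX^\lambda(t)\|
 \lesssim\lambda^{13/12}\|X^\lambda(t)\|_{\cB^{-1/12}_{12,\infty}}\;.
\end{equation}

Here is the plan. We regard \eqref{e:ansatz} as a deterministic Navier--Stokes
equation with a given force. A force $\dv G$ is harmless if $G\in L^2_{t,z}$,
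because the energy inequality applies. It is also harmless if $\cI G$ is small
in $L^4_{t,z}$, because $\cI G$ can then be subtracted. Any
$G\in L^3_T\cB^{-1/12}_{3,\infty}$ is a sum of two such terms, and a force of
size $\eps\lambda^{11/12}$ in this space produces a solution of size at most
$C\lambda$. On the other hand, $X^\lambda$ has size $\alpha_0\lambda^{-1/12}$
in $L^{12}_T\cB^{-1/12}_{12,\infty}$, with no logarithmic loss because the
integrability exponents are finite. So a solution of size $\lambda$ produces a
force $G^\lambda$ of size $\alpha_0\lambda^{11/12}$, and the two estimates close
when $\alpha_0$ is small.

\section{Uniform in time bound}\label{sec:bound}

From now on $\limsup|\phi_k|\le\frac12\alpha_0$, so that $|\phi_k|\le\alpha_0$
for all but finitely many $k$.

\subsection{Stochastic objects}

\begin{lem}\label{le:noise}
Let $\Omega_\lambda$ be the event on which, with $T=2$,
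\begin{align}
 \|X^\lambda\|_{L^{12}_T\cB^{-1/12}_{12,\infty}}&\le C_0\alpha_0\lambda^{-1/12}\;,
 \label{e:good1}\\
 \|\XX^\lambda\|_{L^3_T\cB^{-1/12}_{3,\infty}}&\le\alpha_0\lambda^{11/12}\;,
 \label{e:good2}\\
 \sup_{t\le T}\|X^\lambda(t)\|_{\cC^{-\kappa/2}}&\le\lambda^{1/3}\;.
 \label{e:good3}
\end{align}
For a suitable universal constant $C_0$, one has
$\PP(\Omega_\lambda^c)\le C_\phi\exp(-c_\phi\lambda^{2/3})$ for all
$\lambda\ge1$.
\end{lem}

\begin{proof}
It suffices to consider $\lambda$ larger than a constant depending on $\phi$.

\smallskip\noindent\emph{The bound \eqref{e:good1}.}
We apply \eqref{e:Borell} to the stronger norm $\cN$ given by
$\cN(f)^{12}=\sum_j2^{-j}\|\Delta_jf\|_{12}^{12}$. The $j$th block contains
$O(4^j)$ modes, each with $\nu_k\gtrsim2^j(2^j\vee\lambda)$. By \eqref{e:modes},
$\EE|\Delta_jX^\lambda(t,z)|^2$ is therefore at most
\[
 s_j^2:=\sum_k\rho_j(k)^2\frac{|\phi_k|^2}{2\nu_k}
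 \le C\alpha_0^2\Bigl(1\wedge\frac{2^j}\lambda\Bigr)+\frac{C_\phi}\lambda\;,
\]
where the last term accounts for the modes with $|\phi_k|>\alpha_0$. Hence
\[
 \EE\,\cN(X^\lambda)^{12}\lesssim\sum_j2^{-j}s_j^{12}
 \lesssim\alpha_0^{12}\lambda^{-1}+C_\phi\lambda^{-6}\;,
\]
and $\EE\,\cN(X^\lambda)\lesssim\alpha_0\lambda^{-1/12}$ for large $\lambda$.

An element $H$ of the Cameron--Martin unit ball is obtained by replacing
$\md B_k$ with $h_k\,\md s$ in \eqref{e:X}, where $h=\sum h_ke_k$ satisfies
$\|h\|_2\le1$. The Cauchy--Schwarz inequality, and Young's inequality in time,
give respectively
\[
 \|\Delta_jH\|_\infty\le s_j\;,\qquad
 \|\Delta_jH\|_2\lesssim_\phi(\lambda2^j)^{-1}\|\Delta_jh\|_2\;.
\]
Since $s_j^{10}\lesssim_\phi(1\wedge2^j/\lambda)^5\le(2^j/\lambda)^3$, it
follows that
\[
 \cN(H)^{12}\le\sum_j2^{-j}\|\Delta_jH\|_\infty^{10}\|\Delta_jH\|_2^2
 \lesssim_\phi\lambda^{-5}\sum_j\|\Delta_jh\|_2^2\lesssim\lambda^{-5}\;.
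\]
Thus $\sigma\lesssim_\phi\lambda^{-5/12}$. Taking $r=\alpha_0\lambda^{-1/12}$ in
\eqref{e:Borell}, we see that \eqref{e:good1} fails with probability at most
$\exp(-c_\phi\lambda^{2/3})$.

\smallskip\noindent\emph{The bound \eqref{e:good2}.}
By Wick's formula and \eqref{e:modes},
\[
 \EE|\Delta_j\XX^\lambda(t,z)|^2\lesssim_\phi
 \sum_{k,l\ne0}\frac{\rho_j(k+l)^2}{|k|^2|l|^2}
 \lesssim\sum_m\rho_j(m)^2\frac{\log(2+|m|)}{1+|m|^2}\lesssim j+2\;.
\]
By Minkowski's inequality and Nelson's estimate, the random variable
$\sum_j2^{-j/12}\|\Delta_j\XX^\lambda\|_3$ has $L^q(\PP)$ norm at most
$C_\phi q$ for all $q\ge3$. It therefore has exponential tails, uniformly in
$\lambda$. It dominates the left side of \eqref{e:good2}, so that bound fails
with probability at most $C_\phi\exp(-c_\phi\lambda^{11/12})$.

\smallskip\noindent\emph{The bound \eqref{e:good3}.}
By \eqref{e:modes},
$\EE|\Delta_j(X^\lambda(t)-X^\lambda(s))(z)|^2\lesssim_\phi|t-s|^{\kappa/8}2^{j\kappa/4}$.
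With $p=32/\kappa$ this gives
\[
 \EE\|X^\lambda(t)-X^\lambda(s)\|_{\cB^{-\kappa/4}_{p,p}}^p\lesssim_\phi|t-s|^2\;.
\]
By Kolmogorov's criterion, the norm of $X^\lambda$ in
$C([0,2];\cB^{-\kappa/4}_{p,p})$ has expectation at most $C_\phi$. Since
$\cB^{-\kappa/4}_{p,p}\subset\cC^{-\kappa/2}$, \eqref{e:Borell} shows that
\eqref{e:good3} fails with probability at most
$C_\phi\exp(-c_\phi\lambda^{2/3})$.
\end{proof}

\subsection{Energy estimate}

The next statement is deterministic, and $F$ and $G$ are arbitrary matrix
fields.

\begin{prop}\label{pr:energy}
There are $\eps\in(0,1)$ and $C_1\ge1$ such that the following holds for all
$\lambda\ge1$ and $T\le2$. Let $U\in L^4_T\cZ$ satisfy
\[
 U=e^{t\Delta}(a+b)+\cI(U\otimes U+F+G)\;,
\]
where $a$ and $b$ are divergence free with mean zero, and
\begin{equation}\label{e:hyp}
 \|a\|\le\lambda\;,\qquad\|b\|_{\cC^{-\kappa}}\le\eps\;,\qquad
 \|F\|_2\le\eps\lambda\;,\qquad
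 \|G\|_{L^3_T\cB^{-1/12}_{3,\infty}}\le\eps\lambda^{11/12}\;.
\end{equation}
Then
\begin{gather}
 \|U\|_{L^4_T\cZ}+\|U\|_{L^2_T\cC^0}\le C_1\lambda\;,\label{e:en1}\\
 \|U(t)-e^{t\Delta}b\|\le\bigl(2e^{-2\pi^2t}+\tfrac18\bigr)\lambda\;,
 \qquad t\le T\;.\label{e:en2}
\end{gather}
\end{prop}

\begin{proof}
The constants below do not depend on $\eps$, which is chosen at the end.

\smallskip\noindent\emph{Step 1: splitting the force.}
Put $g_j=\Delta_jG$ and $r_j=2^j/\lambda$. By assumption,
$\|g_j\|_3\le\eps\lambda r_j^{1/12}$. For $r_j>1$ we cut $g_j$ at the height
$\eps2^j=\eps\lambda r_j$:
\[
 g_j^\flat=g_j\mathbf 1_{\{|g_j|\le\eps2^j\}}\;,\qquad g_j^\sharp=g_j-g_j^\flat\;.
\]
Since $\|g_j^\sharp\|_2^2\le(\eps2^j)^{-1}\|g_j\|_3^3$ and
$\|g_j^\flat\|_4^4\le\eps2^j\|g_j\|_3^3$, we have
\[
 \|g_j^\sharp\|_2\le\eps\lambda\,r_j^{-3/8}\;,\qquad
 \|g_j^\flat\|_4\le\eps\lambda\,r_j^{5/16}\;.
\]
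Now $\cI G=\cI G^\sharp+w$, where
\[
 G^\sharp=\sum_{r_j\le1}g_j+\sum_{r_j>1}\tilde\Delta_jg_j^\sharp\;,\qquad
 w=\sum_{r_j>1}w_j\;,\qquad w_j=\cI\tilde\Delta_jg_j^\flat\;.
\]
Summing two geometric series gives $\|G^\sharp\|_2\lesssim\eps\lambda$. By
\eqref{e:heatblock} and Young's convolution inequality in time,
\[
 \|w_j\|_4+2^{-j/2}\sup_{t\le T}\|w_j(t)\|_{L^4}
 \lesssim2^{-j}\|g_j^\flat\|_4\le\eps\,r_j^{-11/16}\;.
\]
As $2^{j/2}r_j^{-11/16}=\lambda^{1/2}r_j^{-3/16}$, summation over $r_j>1$ yields
\begin{equation}\label{e:w}
 \|w\|_4\lesssim\eps\;,\qquad
 \|w\|_{L^4_T\cB^{1/2}_{4,1}}+\sup_{t\le T}\|w(t)\|\lesssim\eps\lambda^{1/2}\;.
\end{equation}
By \eqref{e:heat}, $\|e^{t\Delta}b\|_{\cC^{1/4}}\lesssim\eps t^{-1/8-\kappa/2}$,
which belongs to $L^4(0,2)$. In view of \eqref{e:embed}, the field
$W=e^{t\Delta}b+w$ therefore satisfies
\begin{equation}\label{e:W}
 \|W\|_4\lesssim\eps\;,\qquad
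 \|W\|_{L^4_T\cZ}+\|W\|_{L^2_T\cC^0}\lesssim\eps\lambda^{1/2}\;.
\end{equation}

\smallskip\noindent\emph{Step 2: the finite energy part.}
The remainder $v=U-W$ is given by
\[
 v=e^{t\Delta}a+\cI(U\otimes U+F+G^\sharp)\;.
\]
The argument of $\cI$ is square integrable in space-time, because
$\cZ\subset L^4$. By the linear theory of the heat equation,
$v\in C([0,T];L^2)\cap L^2_TH^1$ and
\[
 \tfrac12\tfrac{\md}{\md t}\|v\|^2+\|\nabla v\|^2
 =\langle\nabla v,U\otimes U+F+G^\sharp\rangle\;.
\]
Since $U$ is divergence free, $\langle\nabla v,U\otimes v\rangle=0$. With
Ladyzhenskaya's inequality $\|v\|_{L^4}^2\lesssim\|v\|\|\nabla v\|$, we get
\[
 |\langle\nabla v,U\otimes U\rangle|=|\langle\nabla v,(v+W)\otimes W\rangle|
 \lesssim\|\nabla v\|^{3/2}\|v\|^{1/2}\|W\|_{L^4}+\|\nabla v\|\|W\|_{L^4}^2\;.
\]
Young's inequality then gives
\begin{equation}\label{e:Gronwall}
 \tfrac{\md}{\md t}\|v\|^2+\|\nabla v\|^2
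 \le C\|W\|_{L^4}^4\bigl(\|v\|^2+1\bigr)+C\|F+G^\sharp\|^2\;.
\end{equation}
We have $\|\nabla v\|\ge2\pi\|v\|$, as $v$ has mean zero. So Gronwall's lemma
and Step~1 imply
\[
 \|v(t)\|^2\le e^{C\eps^4}\bigl(e^{-4\pi^2t}+C\eps^2\bigr)\lambda^2\;.
\]
Since $U-e^{t\Delta}b=v+w$, this and \eqref{e:w} give \eqref{e:en2} once $\eps$
is fixed small enough. Integrating \eqref{e:Gronwall} next yields
$\|\nabla v\|_2\lesssim\lambda$. As $\|v\|_{H^{1/2}}^2\lesssim\|v\|\|\nabla v\|$,
it follows that $\|v\|_{L^4_TH^{1/2}}+\|v\|_{L^2_TH^1}\lesssim\lambda$. Together
with \eqref{e:embed} and \eqref{e:W}, this proves \eqref{e:en1}.
\end{proof}

\subsection{Closing the estimate}

The function $V=V_{2\alpha_0}$ is lower semicontinuous by weak compactness,
hence Borel. It satisfies $V(f+g)\le V(f)+\|g\|$ and
\begin{equation}\label{e:V}
 V(f)\lesssim1+\alpha_0^{-1}\|f\|_{\cC^{-\kappa/2}}^2\;.
\end{equation}
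To see \eqref{e:V}, note that
$\|f-S_nf\|_{\cC^{-\kappa}}\le C2^{-n\kappa/2}\|f\|_{\cC^{-\kappa/2}}$ and
$\|S_nf\|\le C2^{n\kappa/2}\|f\|_{\cC^{-\kappa/2}}$, and take the least $n\ge0$
for which the first bound is at most $\alpha_0$.

\begin{prop}\label{pr:main}
There is $\alpha_*\in(0,1]$ such that, for every $\alpha_0\le\alpha_*$, there is
$\lambda_0\ge1$ with the following property. If $\lambda\ge\lambda_0$ and
$V(x)<\lambda$, then on $\Omega_\lambda$ one has $T^*>2$ and
\begin{equation}\label{e:half}
 \sup_{1\le t\le2}V(u(t))\le\frac\lambda2\;,\qquad
 \int_0^1\|u(t)\|_{\cC^{-\kappa/2}}\,\md t\le C\lambda\;.
\end{equation}
If moreover $\|x\|<\lambda$, then $\sup_{t\le2}V(u(t))\le3\lambda$ on
$\Omega_\lambda$.
\end{prop}

\begin{proof}
Choose a decomposition of $x$ that witnesses $V(x)<\lambda$, and apply $\Ler$ to
it. This gives $x=a+b$ with $a,b$ divergence free and of mean zero,
$\|a\|\le\lambda$ and $\|b\|_{\cC^{-\kappa}}\lesssim\alpha_0$. If
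$\|x\|<\lambda$, we take $b=0$.

For $T\in[0,2]\cap[0,T^*)$, put $A(T)=\|U^\lambda\|_{L^4_T\cZ}$. This function
is finite and continuous, and $A(0)=0$. Suppose that $A(T)\le2C_1\lambda$. Then
\eqref{e:F}, Lemma~\ref{le:product} and H\"older's inequality in time show that,
on $\Omega_\lambda$,
\[
 \|F^\lambda\|_2\lesssim\alpha_0\lambda\;,\qquad
 \|G^\lambda\|_{L^3_T\cB^{-1/12}_{3,\infty}}
 \lesssim A(T)\,\alpha_0\lambda^{-1/12}+\alpha_0\lambda^{11/12}
 \lesssim\alpha_0\lambda^{11/12}\;.
\]
The constants here depend only on $\kappa$, so we can fix $\alpha_*$ such that
\eqref{e:hyp} holds. Proposition~\ref{pr:energy}, applied to \eqref{e:ansatz},
then gives $A(T)\le C_1\lambda$. By continuity, $A(T)\le C_1\lambda$ for all
$T$ under consideration. Since $U^\lambda-U=X-X^\lambda$ is bounded on
$[0,2]\times\T^2$, the criterion \eqref{e:blowup} forces $T^*>2$. Thus
\eqref{e:en1} and \eqref{e:en2} hold for $U^\lambda$ with $T=2$.

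The second bound in \eqref{e:half} follows from \eqref{e:en1} and
\eqref{e:good3}. By \eqref{e:en2}, \eqref{e:V} and \eqref{e:good3},
\[
 V(u(t))\le\|U^\lambda(t)\|+V(X^\lambda(t))
 \le\bigl(2e^{-2\pi^2t}+\tfrac18\bigr)\lambda+\|e^{t\Delta}b\|
 +C\alpha_0^{-1}\lambda^{2/3}\;.
\]
For $t\ge1$ we have $\|e^{t\Delta}b\|\le C$, so the right side is at most
$\lambda/2$ if $\lambda_0$ is large. When $b=0$, it is at most $3\lambda$ for
all $t\le2$.
\end{proof}

\section{Moment bounds}\label{sec:moments}

In the rest of the article, constants may depend on the noise and on $\alpha_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Global existence.}
If $V(x)<\infty$, then $\PP(T^*\le2)\le\PP(\Omega_\lambda^c)$ for all large
$\lambda$, so $T^*>2$ almost surely. For general $x\in\cC^{-\kappa}$ and $s>0$,
\eqref{e:V} shows that $V(u(s))<\infty$ on $\{T^*>s\}$. The Markov property
gives $\PP(s<T^*\le s+2)=0$ for every $s>0$. Since $T^*>0$, we conclude that
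$T^*=\infty$ almost surely.

\smallskip\noindent\emph{Moments.}
Suppose that a random variable $Y\ge0$ satisfies
$\PP(Y>\lambda)\le Ce^{-c\lambda^{2/3}}$ for all $\lambda>R$. Then
\begin{equation}\label{e:layer}
 \EE Y^N\le R^N+C\int_0^\infty N\lambda^{N-1}e^{-c\lambda^{2/3}}\,\md\lambda
 \le R^N+(C'N)^{3N/2}\;.
\end{equation}
By Lemma~\ref{le:noise} and Proposition~\ref{pr:main}, this applies to
$Y=2V(u(t))$ with $R=V(x)$ when $t\in[1,2]$. The values $\lambda<\lambda_0$ are
covered by enlarging $C$. Hence
\begin{equation}\label{e:onestep}
 P_tV^N\le2^{-N}V^N+(CN)^{3N/2}\;,\qquad t\in[1,2]\;.
\end{equation}
Any $t\ge1$ is a sum of $\lfloor t\rfloor\ge t-1$ numbers in $[1,2]$, so
iterating \eqref{e:onestep} proves \eqref{e:main1}.

Since $V(x)\le\|x\|$, this also gives \eqref{e:main2} for $t\ge1$. For $t\le1$
we apply \eqref{e:layer} to $Y=V(u(t))/3$ with $R=\|x\|$, and use
$3^N\le6^N2^{-Nt}$.

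\smallskip\noindent\emph{Invariant measures.}
The second bound in \eqref{e:half}, together with \eqref{e:layer} for $N=1$,
gives
\begin{equation}\label{e:average}
 \EE\int_0^1\|u(t)\|_{\cC^{-\kappa/2}}\,\md t\le C(1+V(x))\;.
\end{equation}
Start from $x=0$. By the Markov property and \eqref{e:main1},
\[
 \frac1n\int_0^n\EE\|u(t)\|_{\cC^{-\kappa/2}}\,\md t
 \le\frac Cn\sum_{m=0}^{n-1}\bigl(1+P_mV(0)\bigr)\le C'\;.
\]
Let $E$ be the closure in $\cC^{-\kappa}$ of the smooth divergence free fields
of mean zero. It is a Polish space, in which bounded sets of $\cC^{-\kappa/2}$
are relatively compact. The semigroup is Feller on $E$, because solutions are
global and continuous in $x$. The Krylov--Bogoliubov theorem therefore provides
an invariant probability measure.

Let $\mu$ be any such measure. Then $V<\infty$ holds $\mu$-almost surely, since
$u(1)\in\cC^{-\kappa/2}$. By invariance,
$\int V^N\wedge L\,\md\mu\le\int(P_tV^N)\wedge L\,\md\mu$. Using \eqref{e:main1}
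and letting first $t$ and then $L$ tend to infinity, we obtain
$\int V^N\md\mu\le(CN)^{3N/2}$. Markov's inequality with
$N=\lfloor(K/e)^{2/3}/C\rfloor$ gives $\mu(V\ge K)\le e^{-N}$, which proves
\eqref{e:tail}.
\end{proof}

\section{Exponential mixing}\label{sec:mixing}

Assume now that $\inf_k|\phi_k|>0$. We steer one solution onto another and
remove the control by Girsanov's theorem, as in coupling arguments such as
\cite{Mat02}. The control is a nonlinear version of the time cutoff used to
prove the strong Feller property in \cite{HM18}.

\begin{lem}\label{le:overlap}
For every $R$ there are $\tau,\delta\in(0,1]$ such that
$\|P_\tau(x,\cdot)-P_\tau(y,\cdot)\|_{TV}\le1-\delta$ whenever
$\|x\|_{\cC^{-\kappa}},\|y\|_{\cC^{-\kappa}}\le R$.
\end{lem}

\begin{proof}
Let $\theta$ be the first time at which $\|X\|_{\cC^{-1/8}}\ge M$ or
$\|\XX\|_{\cC^{-1/8}}\ge M^2$, and fix $M\ge1$ such that
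$\PP(\theta>1)\ge\frac12$. Put $\chi(t)=1-t/\tau$. Let $U$ solve \eqref{e:DPD}
with initial condition $y$, and let $D$ solve
\[
 D=e^{t\Delta}(x-y)+\cI\bigl(2(X+U)\otimes_sD+\chi D\otimes D\bigr)\;,
\]
where in both equations $X$ and $\XX$ are stopped at $\theta$. By
\eqref{e:bilinear} with $\eta=\kappa$, there is $\tau=\tau(R,M)$ such that both
fixed point problems have adapted solutions on $[0,\tau]$, with
$\|D(t)\|_{L^\infty}\le C(R,M)t^{-\kappa/2}$.

The process $h=\chi'D=-D/\tau$ is thus adapted, divergence free and of mean
zero, and $\|h\|_2$ is bounded by a deterministic constant. As
$\inf|\phi_k|>0$, Girsanov's theorem gives a density $Z>0$ with
$\EE Z^{-1}\le L^2$, for some $L=L(R)\ge1$, such that the law of $\xi+h$ on
$[0,\tau]$ under $Z\,\md\PP$ is that of $\xi$ under $\PP$.

Let $u$ be the solution with data $y$ and noise $\xi$, and let $\tilde u$ be the
solution with data $x$ and noise $\xi+h$. Put
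$H=\int_0^te^{(t-s)\Delta}h(s)\,\md s$, which is continuous in $\cC^{1/2}$. By
the definition of the Wick square, the shift replaces $(X,\XX)$ with
$(X+H,\XX+2X\otimes_sH+H\otimes H)$. On $\{\theta>1\}$ we have
\[
 (\partial_t-\Delta)(\chi D)
 =-\Ler\dv\bigl(2u\otimes_s\chi D+(\chi D)^{\otimes2}\bigr)+h\;,
\]
so $U+\chi D-H$ solves \eqref{e:DPD} for the shifted pair and the data $x$. By
uniqueness, $\tilde u=u+\chi D$ on this event, and in particular
$\tilde u(\tau)=u(\tau)$. For every Borel set $A$, the Cauchy--Schwarz
inequality now gives
\[
 P_\tau(y,A)-\tfrac12\le\PP(\tilde u(\tau)\in A)
 \le(\EE Z^{-1})^{1/2}\bigl(\EE Z\mathbf 1_A(\tilde u(\tau))\bigr)^{1/2}
 \le L\,P_\tau(x,A)^{1/2}\;.
\]
Take $\delta=(4L)^{-2}$. Either $P_\tau(x,A)\ge\delta$, or
$P_\tau(y,A)\le\frac34$. In both cases $P_\tau(y,A)-P_\tau(x,A)\le1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
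We use Harris' theorem in the form of \cite[Theorem~3.6]{Hai10}; see also
\cite{HM11}. It concerns a Markov kernel $Q$ and a measurable function
$V\colon E\to[0,\infty)$ with $QV\le\frac12V+C$, and assumes that for each $K$
\[
 \sup\bigl\{\|Q(x,\cdot)-Q(y,\cdot)\|_{TV}:\;V(x),V(y)\le K\bigr\}<1\;.
\]
The conclusion is that $Q$ has a unique invariant measure $\mu_\star$, and that
$\|Q^n(x,\cdot)-\mu_\star\|_{TV}\le C\varrho^n(1+V(x))$ for some $\varrho<1$.

We take $Q=P_2$ on the space $E$ of Section~\ref{sec:moments}, where $V$ is
finite. The first hypothesis is \eqref{e:onestep}. For the second, let
$V(x),V(y)\le K$. By \eqref{e:average}, there is a ball $B$ of $\cC^{-\kappa}$,
centred at $0$ and with radius $R=R(K)$, such that
\[
 \int_0^1\bigl(P_t(x,B^c)+P_t(y,B^c)\bigr)\,\md t\le\tfrac12\;.
\]
For some $t\le1$, both $P_t(x,B)$ and $P_t(y,B)$ are then at least $\frac12$.
Lemma~\ref{le:overlap} gives
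$\|P_{t+\tau}(x,\cdot)-P_{t+\tau}(y,\cdot)\|_{TV}\le1-\delta/4$. Total variation
distances do not increase with time, so the same bound holds at time $2$.

Finally, $P_1(x,E)=1$ for all $x\in\cC^{-\kappa}$. Hence every invariant measure
of the semigroup is carried by $E$ and equals $\mu_\star$. For $t\ge2n+1$,
\[
 \|P_t(x,\cdot)-\mu_\star\|_{TV}\le C\varrho^n\bigl(1+P_1V(x)\bigr)
 \le C'\varrho^n(1+V(x))\;,
\]
and for $t\le1$ the claim is trivial.
\end{proof}

\end{document}
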